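\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\orc}{^{\mathsf{or}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\Rc}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\half}{\frac12}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Convexity from Restricted Eigenvalues\\ by Non-Separable Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that a weakly convex penalty, such as the minimax-concave penalty, can be kept essentially unchanged in a convex formulation of an underdetermined linear inverse problem. For every matrix, every norm and every $a>0$, we construct a non-negative non-separable function whose addition makes least squares strongly convex with modulus $a$. The function is negligible at every signal whose restricted eigenvalue, taken over the descent cone of the norm, exceeds $a$. Accuracy $\eps$ is attained by an explicit convex program whose size grows like $\log(1/\eps)$. The restricted eigenvalue thus replaces the smallest eigenvalue in the convexity condition. Consequently, one convex quadratic program recovers the support and the oracle least squares estimate, without an irrepresentable condition, up to the phase transition of L1 minimization. For the deconvolution of separated spikes with any FIR filter, we find the exact limit on the non-convexity that can be accommodated.
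\end{abstract}

\section{Introduction}

Regularized least squares estimates of a sparse signal are of two kinds. With the $\ell_1$ norm, the objective function is convex, but large amplitudes are underestimated and support recovery requires an irrepresentable condition \cite{ZY}. A non-convex penalty can remove both defects \cite{FL,Zhang,LW}, but the objective function may then have many local minima.

One may try to have both advantages by letting the curvature of the data term pay for the concavity of the penalty \cite{BZ,Nik}. Selesnick and Bayram \cite{SB} showed that a separable penalty can draw only on the smallest eigenvalue of $H\tr H$, where $H$ is the observation matrix. They introduced a bivariate non-separable penalty to get around this, and left open the treatment of general operators, such as filters with several nulls. Later penalties apply to any $H$ \cite{GMC,LiGME}. They are built from $H\tr H$ in such a way that the penalty itself changes, even on sparse signals.

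Sparse recovery, however, is governed by a \emph{restricted} eigenvalue, which can be large when $H$ has a large null space. A bound on it is usually regarded as a substitute for strong convexity, which is unavailable \cite{NRWY}. In this paper, we show that such a bound can be converted into true, global strong convexity. The conversion is explicit, loses an arbitrarily small part of the constant, and works for every matrix and every norm.

\subsection{Basic problem statement}

Let $H\in\RR^{M\times N}$ and consider
\begin{equation}\label{eq:F0}
F_0(x)=\half\norm{y-Hx}^2+\rho(x).
\end{equation}
We assume that $\rho$ is \emph{$b$-weakly convex}, i.e., $\rho+\frac b2\norm{\cdot}^2$ is proper, closed and convex. This covers SCAD \cite{FL}, the univariate penalties in \cite{SB}, and the minimax-concave (MC) penalty \cite{Zhang},
\begin{equation}\label{eq:MC}
\rho(x)=\sum_n\phi(x_n),\qquad
\phi(t)=\begin{cases}\lam\abs t-\frac b2t^2,&\abs t\le\lam/b\\ \lam^2/(2b),&\abs t\ge\lam/b.\end{cases}
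\end{equation}
The classical convexity condition is that $b$ not exceed the smallest eigenvalue of $H\tr H$ (cf.\ \cite[Lemma 3]{SB}). If $M<N$, it forces $b=0$.

We seek a function $\Delta\ge0$, independent of $y$ and $\rho$, with three properties:
\begin{enumerate}
\item[P1)] $\half\norm{Hx}^2-\frac a2\norm x^2+\Delta(x)$ is convex on $\RR^N$.
\item[P2)] $\Delta$ is negligible at the signals of interest.
\item[P3)] The function in P1 is given by a convex program of polynomial size.
\end{enumerate}
For $b<a$, the non-separable penalty $\rho+\Delta$ then yields a strongly convex objective function which matches $F_0$ at the signals of interest.

The difficulty lies in P3. Write $q(x)=\half\norm{Hx}^2-\frac a2\norm x^2$, and suppose $q(x-x')\ge0$ for all $x,x'$ in a set $X$. For convex weights $t_i$,
\[
\sum_it_iq(x_i)-q\Bigl(\sum_it_ix_i\Bigr)=\half\sum_{i,j}t_it_j\,q(x_i-x_j),
\]
so the convex hull of the restriction of $q$ to $X$ majorizes $q$ and equals it on $X$. But when $X$ consists of the sparse vectors, this hull involves exponentially many supports.

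Our main result is a function $\Delta$ that satisfies P1 for \emph{every} $H$ (Theorem~\ref{thm:cvx}) and P2 at \emph{every} $x$ whose restricted eigenvalue exceeds $a$ by a fixed margin (Theorem~\ref{thm:exact}). The program in P3 is given in Sec.~\ref{sec:alg}.

\subsection{Related work}

The closest convexity-preserving construction is the generalized MC (GMC) penalty of Selesnick \cite{GMC}, which has been extended to other regularizers and noise models \cite{LiGME,Kuroda,YKY}. It subtracts from $\norm x_1$ an envelope built from a matrix $B$ satisfying $B\tr B\preccurlyeq H\tr H/\lam$. The envelope is therefore constant along the null space of $H$. The GMC penalty reduces to the separable MC penalty when $B\tr B$ is diagonal, and in general it is a different function. Here the penalty $\rho$ is prescribed in advance and retained.

A second line of work studies the non-convex function $F_0$ under sparse or restricted eigenvalue conditions \cite{Zhang,FXZ,LW,FZ}. A good solution is singled out by its sparsity, by a side constraint, or by the path of an algorithm. Quadratic envelopes \cite{CGO} likewise have a well-behaved sparse stationary point under such conditions, but are not convex in general. In our formulation, the good solution is, up to $\eps$, the only stationary point of a convex function.

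We borrow several ideas. The restricted eigenvalue we use is the squared minimum conic singular value of \cite{CRPW,Tropp}. Convex functions that majorize an indefinite quadratic form, and touch it on a monotone set, were introduced by Fitzpatrick \cite{Fitz}. Summing Fenchel--Young gaps along a trajectory is the device of the Brezis--Ekeland principle \cite{BE}. Geometrically decreasing parameters are used to exploit sharpness in restart schemes \cite{RdA}. What is new is the chain of Sec.~\ref{sec:delta}, and the proof that it is nearly exact under the descent cone condition alone.

\subsection{Notation}

We write $\norm{\cdot}$ for the Euclidean norm and the spectral norm. The columns of $H$ indexed by $S$ form the matrix $H_S$. The signum function is set-valued, with $\sign(0)=[-1,1]$, and acts componentwise. The subdifferential of a $b$-weakly convex function is $\partial\rho(x)=\partial(\rho+\frac b2\norm\cdot^2)(x)-bx$.

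\section{Restricted Eigenvalues}

Fix any norm $\norm\cdot_\diamond$ on $\RR^N$, with dual norm $\norm\cdot_*$, scaled so that
\[
\norm x\le\norm x_\diamond\le\nu\norm x .
\]
For the $\ell_1$ norm and the nuclear norm we may take $\nu=\sqrt N$. Set $f(x)=\half\norm x_\diamond^2$. Its directional derivative is $f'(x;d)=\max\{g\tr d: g\in\partial f(x)\}$.

\begin{defn}
Let $x\ne0$. The closed descent cone at $x$ is $D(x)=\{d:f'(x;d)\le0\}$. Let $p(x)$ be the element of $\partial f(x)$ of least Euclidean norm. We define
\[
\gamma(x)=\min_{d\in D(x),\ \norm d=1}\norm{Hd}^2,\qquad
\beta(x)=\frac{\norm{Hp(x)}^2}{\norm{p(x)}^2}\le\norm H^2 .
\]
We call $\gamma(x)$ the restricted eigenvalue at $x$.
\end{defn}

For the $\ell_1$ norm and a signal with support $S$,
\[
D(x)=\Bigl\{d:\sum_{n\in S}\sign(x_n)d_n+\sum_{n\notin S}\abs{d_n}\le0\Bigr\},
\]
and $p(x)$ is a multiple of the sign vector on $S$, extended by zero. So $\gamma(x)$ and $\beta(x)$ depend only on the sign pattern of $x$. Moreover, $\gamma(x)>0$ exactly when $x$ is uniquely recovered from $Hx$ by $\ell_1$ minimization. If $d$ is supported on $S$, then $d$ or $-d$ lies in $D(x)$, and hence
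\begin{equation}\label{eq:HS}
H_S\tr H_S\succcurlyeq\gamma(x)I .
\end{equation}

The following lemma shows that $f$ increases at a definite rate in any direction that $H$ attenuates too much. The lemmas are proven in the Appendix.

\begin{lemma}\label{lem:sharp}
Let $x\ne0$ and $s=\norm{p(x)}$. Then $\norm x\le s\le\nu^2\norm x$, and
\begin{equation}\label{eq:lip}
f'(x;d)\ge-s\norm d\quad\text{for all }d.
\end{equation}
If $0<\gamma\le\gamma(x)$, $\beta\ge\beta(x)$ and $\norm{Hd}<\sqrt\gamma\,\norm d$, then
\begin{equation}\label{eq:sharp}
f'(x;d)\ge\frac{s}{2\sqrt\beta}\bigl(\sqrt\gamma\,\norm d-\norm{Hd}\bigr).
\end{equation}
\end{lemma}

\section{The Convexifying Function}\label{sec:delta}

We join the origin to $x$ by a chain of vectors. Summation by parts along the chain writes an indefinite quadratic form as a sum of squares plus a sum of inner products. Each inner product is then replaced by its convex Fenchel--Young upper bound. The function $\Delta$ measures the loss in this replacement.

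The parameters are a modulus $a>0$, a margin $0<\eta\le1$, a depth $J\ge1$, and numbers $\beta,\theta$ such that
\begin{equation}\label{eq:par}
c:=(1+\eta)^2a\le\beta,\qquad 1-\frac{\eta^3}{256}\sqrt{c/\beta}\le\theta<1 .
\end{equation}
We set $\mu_j=\beta\theta^{j-1}$ and $L=(\norm H^2+2a)/\eta$.

\begin{defn}\label{def:delta}
A chain is a sequence $v=(v_1,\dots,v_{J+1})$ in $\RR^N$. With $v_0=0$, we set
\[
u_j=v_j-v_{j-1}\quad(1\le j\le J+1),\qquad g_j=H\tr Hu_{j+1}-c\,u_j\quad(1\le j\le J),
\]
and
\[
G_j(v)=\frac{\mu_j}2\norm{v_j}_\diamond^2+\frac1{2\mu_j}\norm{g_j}_*^2-g_j\tr v_j .
\]
We define $\Delta\colon\RR^N\to\RR$ as
\begin{equation}\label{eq:delta}
\Delta(x)=\inf_v\biggl\{\frac1{1+\eta}\sum_{j=1}^JG_j(v)+\frac1{2\eta}\norm{H(x-v_{J+1})}^2+\frac{(1+\eta)a}{2\eta}\norm{x-v_J}^2\biggr\}.
\end{equation}
\end{defn}

By the Fenchel--Young inequality, $G_j(v)\ge0$, with equality if and only if $g_j\in\mu_j\partial f(v_j)$. Hence $\Delta\ge0$. Both of our main theorems rest on the following identity.

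\begin{lemma}\label{lem:id}
Let $v$ be a chain and $z\in\RR^N$. Set $d_j=v_j-z$ and $E_j=c\norm{d_{j-1}}^2-\norm{Hd_j}^2$. For $1\le j\le J$,
\begin{equation}\label{eq:id}
E_{j+1}=E_j-\norm{Hu_{j+1}}^2-c\norm{u_j}^2-2g_j\tr d_j .
\end{equation}
Consequently,
\begin{equation}\label{eq:sum}
\sum_{j=1}^JG_j(v)=C(v)-\half\norm{Hv_{J+1}}^2+\frac c2\norm{v_J}^2,
\end{equation}
where $C$ is the convex function
\[
C(v)=\sum_{j=1}^J\Bigl[\frac{\mu_j}2\norm{v_j}_\diamond^2+\frac1{2\mu_j}\norm{g_j}_*^2+\frac c2\norm{u_j}^2\Bigr]+\half\sum_{j=1}^{J+1}\norm{Hu_j}^2 .
\]
\end{lemma}

\begin{theorem}\label{thm:cvx}
For every matrix $H$ and every norm, $\Delta$ satisfies P1. Precisely,
\begin{equation}\label{eq:minW}
\half\norm{Hx}^2-\frac a2\norm x^2+\Delta(x)=\min_vW(x,v),
\end{equation}
where $W$ is the jointly convex function
\begin{equation}\label{eq:W}
W(x,v)=\frac{C(v)}{1+\eta}+\frac{\norm{(1+\eta)Hx-Hv_{J+1}}^2}{2\eta(1+\eta)}+\frac a{2\eta}\norm{x-(1+\eta)v_J}^2 .
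\end{equation}
Furthermore, $\Delta$ is differentiable, $\nabla\Delta$ is $L$-Lipschitz, and $\norm{\nabla\Delta(x)}^2\le2L\Delta(x)$.
\end{theorem}

\begin{proof}
For any vectors $\xi,\zeta$, expanding the squares gives
\begin{align*}
\norm\xi^2-\frac{\norm\zeta^2}{1+\eta}+\frac{\norm{\xi-\zeta}^2}\eta&=\frac{\norm{(1+\eta)\xi-\zeta}^2}{\eta(1+\eta)},\\
-\norm\xi^2+(1+\eta)\norm\zeta^2+\frac{1+\eta}\eta\norm{\xi-\zeta}^2&=\frac{\norm{\xi-(1+\eta)\zeta}^2}\eta .
\end{align*}
Insert \eqref{eq:sum} into \eqref{eq:delta}. Apply the first identity to $(Hx,Hv_{J+1})$ and the second to $(x,v_J)$, noting that $c/(1+\eta)=(1+\eta)a$. This gives \eqref{eq:minW}. The minimum is attained because $W(x,\cdot)$ is a continuous coercive function of $(v_1,\dots,v_J,Hv_{J+1})$. Partial minimization preserves convexity, so P1 holds.

By P1, $\frac L2\norm\cdot^2+\Delta$ is convex. For fixed $v$, the expression in braces in \eqref{eq:delta} is quadratic in $x$ with Hessian at most $LI$. So $\frac L2\norm\cdot^2-\Delta$ is a supremum of convex functions, and is also convex. These two facts imply that $\Delta$ has an $L$-Lipschitz gradient \cite[Ch.~18]{BC}. Finally,
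\[
0\le\Delta\bigl(x-\nabla\Delta(x)/L\bigr)\le\Delta(x)-\norm{\nabla\Delta(x)}^2/(2L).\qedhere
\]
\end{proof}

To show that $\Delta(x)$ is small, we exhibit a chain for which every gap $G_j$ vanishes.

\begin{lemma}\label{lem:eq}
For each $x\in\RR^N$ there is a unique chain with $v_{J+1}=x$ and
\begin{equation}\label{eq:equil}
g_j\in\mu_j\,\partial f(v_j),\qquad j=1,\dots,J.
\end{equation}
\end{lemma}

We call it the \emph{equilibrium chain} of $x$. Condition \eqref{eq:equil} says that $v_j$ minimizes
\[
z\mapsto\half\norm{H(z-v_{j+1})}^2+\frac c2\norm{z-v_{j-1}}^2+\mu_jf(z).
\]
Each link thus fits the measurements of its successor while staying near its predecessor. Only $Hx$ enters these conditions. The key result is that $v_J$ is nevertheless close to $x$ on the set
\[
\Rc=\{0\}\cup\bigl\{x\ne0:\ \gamma(x)\ge(1+\eta)^4a,\ \ \beta(x)\le\beta\bigr\}.
\]
The condition on $\beta(x)$ is automatic if $\beta\ge\norm H^2$. It is included because a smaller $\beta$ allows a shorter chain.

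\begin{lemma}\label{lem:decay}
If $x\in\Rc$, then its equilibrium chain satisfies
\begin{equation}\label{eq:decay}
\norm{v_J-x}\le32\,\eta^{-2}\nu^2(\beta/c)\,\theta^J\norm x .
\end{equation}
\end{lemma}

We set
\begin{equation}\label{eq:eps}
\eps=46\,\eta^{-3}\nu^2(\beta/c)\,\theta^J,
\end{equation}
and say that $\Delta$ is \emph{$\eps$-exact at $x$} if $\Delta(x)\le\frac a2\eps^2\norm x^2$. By Theorem~\ref{thm:cvx} and $a\le L$, this implies $\norm{\nabla\Delta(x)}\le L\eps\norm x$.

\begin{theorem}\label{thm:exact}
The function $\Delta$ is $\eps$-exact at every $x\in\Rc$.
\end{theorem}

\begin{proof}
Use the equilibrium chain in \eqref{eq:delta}. The first two terms vanish, so $\Delta(x)\le(a/\eta)\norm{x-v_J}^2$. Now apply \eqref{eq:decay} and $2\cdot32^2\le46^2$.
\end{proof}

With the smallest $\theta$ allowed by \eqref{eq:par}, a prescribed accuracy $\eps\le1/2$ is reached at depth
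\begin{equation}\label{eq:J}
J=O\Bigl(\eta^{-3}\sqrt{\beta/a}\;\log\frac{\nu\beta}{a\eta\eps}\Bigr).
\end{equation}
Since $\eta$ is arbitrary, every $a<\gamma(x)$ is admissible. Restricted eigenvalues are hard to verify in general, but convexity does not depend on verifying them: Theorem~\ref{thm:cvx} has no hypothesis on $H$.

\section{Sparse Reconstruction}

We estimate a signal from the data $y$ by
\begin{equation}\label{eq:F}
\hat x=\arg\min_{x\in\RR^N}\Bigl\{F(x)=\half\norm{y-Hx}^2+\rho(x)+\Delta(x)\Bigr\}.
\end{equation}

\subsection{Convexity condition}

\begin{theorem}\label{thm:transfer}
Let $\rho$ be $b$-weakly convex with $0\le b<a$. For every $H$ and $y$, the function $F$ is $(a-b)$-strongly convex. Its minimizer is characterized by
\begin{equation}\label{eq:opt}
H\tr(y-H\hat x)-\nabla\Delta(\hat x)\in\partial\rho(\hat x).
\end{equation}
If $\Delta$ is $\eps$-exact at $x$, in particular if $x\in\Rc$, then
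\begin{align}
F_0(\hat x)&\le F_0(x)+\tfrac a2\eps^2\norm x^2,\label{eq:val}\\
(a-b)\norm{\hat x-x}&\le\dist\bigl(H\tr(y-Hx),\,\partial\rho(x)\bigr)+L\eps\norm x .\label{eq:err}
\end{align}
\end{theorem}

\begin{proof}
The function $F-\frac{a-b}2\norm\cdot^2$ is the sum of the function in P1, the function $\rho+\frac b2\norm\cdot^2$, and an affine function. So $F$ is strongly convex, and \eqref{eq:opt} is the condition $0\in\partial F(\hat x)$. Inequality \eqref{eq:val} follows from $F_0(\hat x)\le F(\hat x)\le F(x)$. By strong convexity, $(a-b)\norm{\hat x-x}\le\norm\xi$ for every
\[
\xi\in\partial F(x)=\partial\rho(x)-H\tr(y-Hx)+\nabla\Delta(x).
\]
This gives \eqref{eq:err}.
\end{proof}

No model for $y$ is assumed here. By \eqref{eq:val}, the solution of the convex problem is as good for the non-convex objective $F_0$ as every point of $\Rc$, up to the $\eps^2$ term. By \eqref{eq:err}, any stationary point $x$ of $F_0$ that lies in $\Rc$ is within $L\eps\norm x/(a-b)$ of $\hat x$. Error bounds known for such a point therefore carry over to the convex estimator.

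\subsection{Oracle property}

Let $\rho$ be the MC penalty \eqref{eq:MC} with $0<b<a$, and let $\norm\cdot_\diamond$ be the $\ell_1$ norm. Suppose
\[
y=Hx+w,\qquad w\sim\mathcal N(0,\sigma^2I),
\]
where $x$ has support $S$ of size $k\ge1$. Let $\kappa$ be the largest column norm of $H$, and let $x\orc$ be the least squares estimate with support $S$.

\begin{theorem}\label{thm:oracle}
Suppose $\Delta$ is $\eps$-exact at every vector with the sign pattern of $x$, and $H_S\tr H_S\succcurlyeq\gamma I$ with $\gamma>0$. (Both hold, with $\gamma=\gamma(x)$, if $x\in\Rc$.) Let $0<\delta<1/2$, and suppose
\begin{equation}\label{eq:betamin}
\lam>\lam_0:=\sigma\kappa\sqrt{2\log(2N/\delta)},\qquad
\min_{n\in S}\abs{x_n}\ge\frac\lam b+\sigma\sqrt{\frac{2\log(2k/\delta)}\gamma}.
\end{equation}
Then the following holds with probability at least $1-2\delta$:
\[
\norm{\hat x-x\orc}\le e:=\frac{L\eps\norm{x\orc}}{a-b},
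\]
and if $e<(\lam-\lam_0)/(2L)$, then $\hat x$ has exactly the support and signs of $x$.
\end{theorem}

\begin{proof}
The parenthetical claim follows from Theorem~\ref{thm:exact} and \eqref{eq:HS}.

Each entry of $x\orc-x$ is centered Gaussian with variance at most $\sigma^2/\gamma$. Each entry of $H\tr(y-Hx\orc)$ is centered Gaussian with variance at most $\sigma^2\kappa^2$, and those in $S$ vanish. By two union bounds, with probability at least $1-2\delta$, the vector $x\orc$ has the sign pattern of $x$, its non-zero entries have magnitude at least $\lam/b$, and $\norm{H\tr(y-Hx\orc)}_\infty\le\lam_0$. On this event $H\tr(y-Hx\orc)\in\partial\rho(x\orc)$, so \eqref{eq:err} gives $\norm{\hat x-x\orc}\le e$.

Now let $e<(\lam-\lam_0)/(2L)$. Then $e<\lam/b$, so the signs on $S$ are correct. Also,
\[
\norm{\nabla\Delta(\hat x)}\le\norm{\nabla\Delta(x\orc)}+Le\le(a-b+L)e .
\]
If $\hat x_n\ne0$ for some $n\notin S$, then \eqref{eq:opt} gives
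\[
\lam-be\le\abs{\phi'(\hat x_n)}\le\lam_0+\norm H^2e+(a-b+L)e .
\]
Hence $\lam-\lam_0\le(\norm H^2+a+L)e\le2Le$, a contradiction.
\end{proof}

For fixed $\kappa$, $b$, $\gamma$ and $\delta$, the required amplitude is of order $\sigma\sqrt{\log N}$, with no factor $\sqrt k$. No irrepresentable condition is needed. By \eqref{eq:J}, the signal-to-noise ratio affects the depth only logarithmically.

The estimator also handles weak entries. Suppose $x\in\Rc$ has $k_0$ non-zero entries of magnitude less than $\lam/b$. Whenever $\norm{H\tr w}_\infty\le\lam$, inequality \eqref{eq:err} at the true signal gives
\[
(a-b)\norm{\hat x-x}\le\norm{H_S\tr w}+\lam\sqrt{k_0}+L\eps\norm x .
\]
Since $\mathbb E\norm{H_S\tr w}^2\le\sigma^2\kappa^2k$, only the weak entries incur the logarithmic factor.

\subsection{Sparse deconvolution}

Let $H\in\RR^{(N+K-1)\times N}$ represent convolution with a filter $h=(h_0,\dots,h_{K-1})$, where $2\le K\le N$, $h_0h_{K-1}\ne0$ and $\norm h=1$. Then $[H\tr H]_{nm}=r_{n-m}$, where $r$ is the autocorrelation of $h$. Set
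\[
r^*=\max_{\ell\ne0}\abs{r_\ell}\in(0,1).
\]
We call a signal \emph{separated} if its non-zero entries are at least $2K-1$ samples apart.

In this setting $\gamma(x)$ may deteriorate as the number of spikes grows. However, the same function $\Delta$, with the $\ell_1$ norm and $\nu=\sqrt N$, attains a threshold that is independent of the number of spikes and cannot be improved.

\begin{theorem}\label{thm:deconv}
\emph{(a)} If $(1+\eta)^4a\le1-r^*$ and $\beta=1$, then $\Delta$ is $\eps$-exact at every separated signal.

\emph{(b)} Let $\rho$ be the MC penalty and $\zeta\ge0$. Let $\tilde\Delta\ge0$ be any function with $\tilde\Delta(x)\le\zeta\norm x^2$ on signals having one spike. If $F_0+\tilde\Delta$ is convex, then $b\le1-r^*+4\zeta$.
\end{theorem}

\begin{proof}
(a) Let $x\ne0$ be separated, with support $S$. Then $H_S\tr H_S=I$. For the problem restricted to $S$, the quantities $\gamma(x)$ and $\beta(x)$ both equal $1$. So the equilibrium chain $v$ of the restricted problem satisfies \eqref{eq:decay}. We extend $v$ by zero and show that it is the equilibrium chain of the full problem. The proof of Theorem~\ref{thm:exact} then applies.

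Put $\lam_j=\mu_j\norm{v_j}_1$, so that $\mu_j\partial f(v_j)=\lam_j\sign(v_j)$. On $S$, condition \eqref{eq:equil} reads
\begin{equation}\label{eq:rec}
u_{j+1}\in c\,u_j+\lam_j\sign(v_j).
\end{equation}
Fix a coordinate, and consider the first link at which it is non-zero. By \eqref{eq:rec} and induction, all its later increments have the same sign as that value. So $\norm{v_j}_1$ is non-decreasing in $j$, and $\lam_{j-1}\le\lam_j/\theta$ for $2\le j\le J$.

By \eqref{eq:par}, $\theta\ge(1+\eta)^{-2}$, and hence $c/\theta\le1-r^*$. We claim that
\[
\norm{u_{j+1}}_\infty\le\lam_j/r^*,\qquad 1\le j\le J.
\]
For $j=1$ we have $\norm{u_1}_\infty\le\norm{v_1}_1=\lam_1$, so $\norm{u_2}_\infty\le(1+c)\lam_1\le\lam_1/(1-c)\le\lam_1/r^*$. For $j\ge2$, induction and \eqref{eq:rec} give
\[
\norm{u_{j+1}}_\infty\le\frac{c\,\lam_j}{\theta\,r^*}+\lam_j\le\frac{\lam_j}{r^*}.
\]
If $n\notin S$, at most one element of $S$ is within distance $K-1$ of $n$. Therefore
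\[
\abs{[g_j]_n}=\abs{[H\tr Hu_{j+1}]_n}\le r^*\norm{u_{j+1}}_\infty\le\lam_j,
\]
which is \eqref{eq:equil} at coordinate $n$.

(b) Choose $1\le\ell<K$ with $\abs{r_\ell}=r^*$, and put $t=\lam/b$. Let $x$ be a spike of height $t$ at position $1$, and $x'$ a spike of height $t\sign(r_\ell)$ at position $1+\ell$. On the segment joining them, $\rho=\lam t-\frac b2\norm\cdot^2$. Also, $\norm{x-x'}^2=2t^2$ and $\norm{H(x-x')}^2=2t^2(1-r^*)$. Hence
\[
F_0\Bigl(\frac{x+x'}2\Bigr)=\frac{F_0(x)+F_0(x')}2-\frac{t^2}4(1-r^*-b).
\]
Since $\tilde\Delta\ge0$ and $F_0+\tilde\Delta$ is convex, the left side is at most $\half(F_0(x)+F_0(x'))+\zeta t^2$. The claim follows.
\end{proof}

Thus the MC penalty can be made part of a convex problem, to arbitrary accuracy on separated signals, for every $b<1-r^*$ and for no $b>1-r^*$. In the first case, Theorem~\ref{thm:oracle} applies with $\gamma=\kappa=1$.

\section{Algorithm}\label{sec:alg}

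By \eqref{eq:minW}, the estimate $\hat x$ is obtained from the single problem
\begin{equation}\label{eq:prog}
\min_{x,v}\ \Bigl\{W(x,v)-y\tr Hx+\Bigl[\rho(x)+\frac a2\norm x^2\Bigr]\Bigr\}.
\end{equation}
All three terms are convex, and the data enter only through the linear term. There are $(J+2)N$ variables. The problem involves only the norm, its dual, convex quadratics, and the convex function in brackets. This establishes P3 for every norm that has a conic representation of polynomial size.

For the $\ell_1$ norm, $\norm{v_j}_1^2$ and $\norm{g_j}_\infty^2$ are squares of auxiliary variables subject to linear inequalities. For the MC penalty,
\[
\phi(t)+\frac b2t^2=\lam\abs t+\frac b2\max\{\abs t-\lam/b,\,0\}^2 .
\]
So \eqref{eq:prog} is a convex quadratic program with $O(NJ)$ variables and constraints. For rational data it can be solved exactly in time polynomial in its size \cite{KTK}.

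The solution also provides the value $\Delta(\hat x)$. By \eqref{eq:opt} and Theorem~\ref{thm:cvx}, $\partial F_0(\hat x)$ has an element of norm at most $\sqrt{2L\Delta(\hat x)}$. Near-stationarity for the original problem can therefore be checked without knowing any restricted eigenvalue.

\section{Examples}

\subsection{Example 1: Gaussian measurements}

Let $H$ have independent $\mathcal N(0,1/M)$ entries. Fix $x\ne0$, and let $\omega$ be the Gaussian width of the intersection of $D(x)$ with the unit sphere. Gordon's inequality \cite[Prop.~3.3]{Tropp} and Gaussian concentration show that, with probability at least $1-2\exp(-t^2/2)$,
\[
\sqrt{\gamma(x)}\ge\frac{\sqrt{M-1}-\omega-t}{\sqrt M},\qquad
\sqrt{\beta(x)}\le1+\frac t{\sqrt M}.
\]
Suppose $\omega^2\le\alpha M$ for a fixed $\alpha<1$, and fix $b<(1-\sqrt\alpha)^2$. We can choose $a>b$ and $\eta$, depending only on $\alpha$ and $b$, so that with $\beta=2$ we have $x\in\Rc$ with probability tending to one as $M\to\infty$. The depth is $J=O(\log(\nu/\eps))$.

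Norm minimization itself fails with high probability once $M$ falls below $\omega^2$ by a large multiple of $\omega$ \cite{ALMT}. So a fixed amount of non-convexity is admissible throughout the region in which norm minimization succeeds, for any norm.

For a $k$-sparse signal and the $\ell_1$ norm, $\omega^2\le2k\log(N/k)+2k$ \cite[Sec.~4.3]{Tropp}. If $M/(k\log(eN/k))\to\infty$, then every $b<1$ is admissible and $\kappa\to1$ in probability. Up to a factor arbitrarily close to one, the amplitude required in \eqref{eq:betamin} is then
\[
\sigma\sqrt{2\log(2N/\delta)}+\sigma\sqrt{2\log(2k/\delta)} .
\]
This is what the same union bounds require of hard thresholding when $H=I$.

\subsection{Example 2: Low-rank matrices}

Let the signal be a matrix, let $\norm\cdot_\diamond$ be the nuclear norm, and let $\rho$ apply $\phi$ to the singular values. Then
\[
\rho(X)+\tfrac b2\norm X_{\mathrm F}^2=\lam\norm X_\diamond+\tfrac b2\dist(X,\mathcal B)^2,
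\]
where $\mathcal B$ is the spectral norm ball of radius $\lam/b$. So $\rho$ is $b$-weakly convex, and \eqref{eq:prog} is a semidefinite program.

Let $X^\circ$ minimize the squared error over matrices of rank at most $m$. Suppose $X^\circ\in\Rc$, its $m$-th singular value is at least $\lam/b$, and $Z=H\tr(y-HX^\circ)$ has spectral norm at most $\lam$. Write $X^\circ=U\Sigma V\tr$ for its compact singular value decomposition. First-order optimality gives $U\tr Z=0$ and $ZV=0$, and hence $Z\in\partial\rho(X^\circ)$. By \eqref{eq:err}, the semidefinite program returns the rank-constrained least squares estimate to relative accuracy $L\eps/(a-b)$.

\subsection{Example 3: Moving average filters}

For the $K$-point moving average, $r_\ell=1-\abs\ell/K$ when $\abs\ell<K$. If $K>2$, the filter has several nulls, and the method of \cite{SB} reduces to the $\ell_1$ norm, as its authors point out. By Theorem~\ref{thm:deconv}, the threshold for separated signals is exactly $b=1/K$, whatever the length of the signal and the number of spikes.

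\section{Limitations}

At finite depth, $\Delta$ is exponentially small on $\Rc$ rather than zero. Support recovery in Theorem~\ref{thm:oracle} is exact, but the amplitudes match the oracle estimate only to the stated accuracy.

The condition $a<\gamma(x)$ cannot be relaxed in general. For $H=I$ we have $\gamma(x)=1$, and any non-negative function that satisfies P1 and is $\eps$-exact at $\pm x\ne0$ forces $a(1-\eps^2)\le1$. For a particular $H$ the condition need not be necessary. The results give no guarantee for a signal with $\gamma(x)=0$.

Finally, we have not optimized the constants in \eqref{eq:par} and \eqref{eq:eps}, and the depth they prescribe is large. We have not studied numerically how short a chain suffices in practice.

\section{Conclusion}

This paper addresses the question of how much non-convexity a convex formulation of a linear inverse problem can accommodate. Separable penalties are limited by the smallest eigenvalue of $H\tr H$. With an explicit non-separable term, any weakly convex penalty can be used up to the restricted eigenvalue, the same quantity that governs recovery by norm minimization. The resulting problem is strongly convex for all data and retains the good solutions of the non-convex problem.

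\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:sharp}}

Write $p=p(x)$. Since $p\in\partial f(x)$, we have $p\tr x=\norm x_\diamond^2$ and $\norm p_*=\norm x_\diamond$. The first relation gives $s\norm x\ge\norm x^2$. The second gives $s^2\le\norm p_*\norm p_\diamond\le\nu^2\norm x\,s$. Inequality \eqref{eq:lip} follows from $f'(x;d)\ge p\tr d$.

As $p$ is the projection of the origin onto $\partial f(x)$, we have $g\tr p\ge s^2$ for all $g\in\partial f(x)$. So $f'(x;-p)=-s^2$. In particular $-p\in D(x)$, and therefore $\gamma\le\gamma(x)\le\beta(x)\le\beta$.

Suppose $\norm{Hd}<\sqrt\gamma\,\norm d$. Then $d\notin D(x)$, so $t=f'(x;d)/s^2>0$. Since $f'(x;\cdot)$ is sublinear, $d-tp\in D(x)$. Hence
\[
\sqrt\gamma\,(\norm d-ts)\le\sqrt\gamma\,\norm{d-tp}\le\norm{H(d-tp)}\le\norm{Hd}+\sqrt\beta\,ts .
\]
Thus $\sqrt\gamma\,\norm d-\norm{Hd}\le2\sqrt\beta\,ts$, which is \eqref{eq:sharp}.\qed

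\subsection{Proof of Lemma \ref{lem:id}}

Since $d_{j+1}=d_j+u_{j+1}$ and $d_{j-1}=d_j-u_j$,
\begin{align*}
2(Hu_{j+1})\tr Hd_j&=\norm{Hd_{j+1}}^2-\norm{Hd_j}^2-\norm{Hu_{j+1}}^2,\\
2u_j\tr d_j&=\norm{d_j}^2-\norm{d_{j-1}}^2+\norm{u_j}^2 .
\end{align*}
Subtracting $c$ times the second line from the first gives \eqref{eq:id}.

Now take $z=0$, so that $E_1=-\norm{Hu_1}^2$ and $E_{J+1}=c\norm{v_J}^2-\norm{Hv_{J+1}}^2$. Summing \eqref{eq:id} gives
\begin{equation}\label{eq:tele}
-2\sum_{j=1}^Jg_j\tr v_j=c\norm{v_J}^2-\norm{Hv_{J+1}}^2+\sum_{j=1}^{J+1}\norm{Hu_j}^2+c\sum_{j=1}^J\norm{u_j}^2,
\end{equation}
and \eqref{eq:sum} follows. The function $C$ is convex because $u_j$ and $g_j$ are linear in $v$.\qed

\subsection{Proof of Lemma \ref{lem:eq}}

Fix $v_{J+1}=x$, and write $\bar v=(v_1,\dots,v_J)$. The map $T(\bar v)=-(g_1,\dots,g_J)$ is affine. Its linear part $T_0$ is obtained by setting $v_{J+1}=0$. By \eqref{eq:tele},
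\[
\bar v\tr T_0\bar v\ge\frac c2\sum_{j=1}^J\norm{u_j}^2,
\]
which is positive for $\bar v\ne0$ because $v_0=0$. So $I-tT$ is a contraction for small $t>0$.

Let $\Phi(\bar v)=\sum_j\mu_jf(v_j)$. The proximity operator of $t\Phi$ is non-expansive, so its composition with $I-tT$ has a unique fixed point. The fixed points are exactly the solutions of $-T(\bar v)\in\partial\Phi(\bar v)$, which is \eqref{eq:equil}.\qed

\subsection{Proof of Lemma \ref{lem:decay}}

If $x=0$, the equilibrium chain is zero. Let $x\ne0$ and $s=\norm{p(x)}$, and use Lemma~\ref{lem:id} with $z=x$. By \eqref{eq:equil} and the convexity of $f$,
\[
g_j\tr d_j\ge\mu_j\bigl(f(v_j)-f(x)\bigr)\ge\mu_jf'(x;d_j).
\]
So \eqref{eq:id} gives
\begin{equation}\label{eq:step}
E_{j+1}\le E_j-\norm{Hu_{j+1}}^2-2\mu_jf'(x;d_j).
\end{equation}
Define $e_j=32\mu_js/(\eta^2\sqrt c\,)$ for $1\le j\le J+1$. Then
\begin{equation}\label{eq:ej}
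e_{j+1}=\theta e_j,\qquad\mu_js=\eta^2\sqrt c\;e_j/32 .
\end{equation}
We prove by induction that $E_j\le e_j^2$. Since $d_0=-x$, $\mu_1=\beta\ge c$ and $s\ge\norm x$, we have $E_1\le c\norm x^2\le e_1^2$.

Suppose $E_j\le e_j^2$ but $E_{j+1}>\theta^2e_j^2$. Put $R=\sqrt c\,\norm{d_j}$. Since $E_{j+1}=R^2-\norm{Hd_{j+1}}^2$ and $\theta\ge1/2$,
\begin{equation}\label{eq:R}
R>e_j/2,\qquad\norm{Hd_{j+1}}<R .
\end{equation}

\emph{Case 1:} $\norm{Hd_j}\le(1+\eta/2)R$. Take $\gamma=(1+\eta)^2c$, which is at most $\gamma(x)$ because $x\in\Rc$. Then
\[
\sqrt\gamma\,\norm{d_j}-\norm{Hd_j}\ge\eta R/2>\eta e_j/4 .
\]
By \eqref{eq:sharp} and \eqref{eq:ej},
\[
2\mu_jf'(x;d_j)\ge\frac{\mu_js}{\sqrt\beta}\cdot\frac{\eta e_j}4=\frac{\eta^3}{128}\sqrt{c/\beta}\;e_j^2 .
\]

\emph{Case 2:} $\norm{Hd_j}>(1+\eta/2)R$. By \eqref{eq:R}, $\norm{Hu_{j+1}}\ge\norm{Hd_j}-\norm{Hd_{j+1}}>\eta R/2$. By \eqref{eq:lip}, \eqref{eq:ej} and \eqref{eq:R},
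\[
2\mu_jf'(x;d_j)\ge-\frac{2\mu_jsR}{\sqrt c}=-\frac{\eta^2e_jR}{16}\ge-\frac{\eta^2R^2}8 .
\]
Therefore
\[
\norm{Hu_{j+1}}^2+2\mu_jf'(x;d_j)\ge\frac{\eta^2R^2}8\ge\frac{\eta^2}{32}e_j^2\ge\frac{\eta^3}{128}\sqrt{c/\beta}\;e_j^2 .
\]

In both cases, \eqref{eq:step} and \eqref{eq:par} give
\[
E_{j+1}\le\Bigl(1-\frac{\eta^3}{128}\sqrt{c/\beta}\Bigr)e_j^2\le(2\theta-1)e_j^2\le\theta^2e_j^2,
\]
a contradiction. This completes the induction.

Finally, $d_{J+1}=0$, so $E_{J+1}=c\norm{v_J-x}^2$. Hence
\[
\norm{v_J-x}\le e_{J+1}/\sqrt c=32\,\eta^{-2}(\beta/c)\,\theta^Js,
\]
and \eqref{eq:decay} follows from $s\le\nu^2\norm x$.\qed

\end{document}
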